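\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Dart}{Dart}
\DeclareMathOperator{\Aut}{Aut}

\title[A counting proof of the dart graph theorem]
{Half-arc-transitive actions with radius 3 and attachment number 2:
a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poto\v{c}nik and \v{S}parl proved that a connected tetravalent graph admits a
half-arc-transitive group with radius $3$ and attachment number $2$ if and only
if it is the dart graph of a $2$-arc-transitive cubic graph. We give a short
proof from the definitions. The structure theory of alternating cycles is
replaced by one count: the fibres of a natural map have a common size, and this
size divides both $3$ and $2$. We also give short self-contained proofs of the
other two theorems of their paper.
\end{abstract}

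\maketitle

\section{Introduction}

\subsection*{Definitions}
Graphs are finite and simple. A \emph{dart}, or \emph{arc}, is an ordered pair
of adjacent vertices. A \emph{$2$-arc} is a walk $(u,v,w)$ with $u\ne w$. The
\emph{dart graph} $\Dart(\Lambda)$ of a cubic graph $\Lambda$, studied by Hill
and Wilson \cite{HW}, has the darts of $\Lambda$ as its vertices and one edge
\[
   (u,v)\to(v,w)
\]
for each $2$-arc $(u,v,w)$. It is an undirected tetravalent graph. The arrows
give it a \emph{natural orientation}, with all in- and out-degrees equal to $2$.

Let $\Gamma$ be a tetravalent graph. A group $G\le\Aut(\Gamma)$ is
\emph{half-arc-transitive} if it is transitive on vertices and edges but not on
arcs. Fix one of its two orbits on arcs. This is a $G$-invariant orientation of
$\Gamma$, with all in- and out-degrees equal to $2$. A cycle is
\emph{alternating} if each of its vertices is a source or a sink of the cycle.
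The alternating cycles partition the edge set.\footnote{This is the setting,
due to Maru\v{s}i\v{c} \cite{M}, in which the radius is defined. An alternating
cycle is determined by any one of its edges. So the partition follows from
edge-transitivity once a single alternating cycle exists, which any statement
about the radius presupposes.}
Thus every vertex $x$ lies on exactly two of them:
\[
  x^-,\ \text{of which $x$ is a sink},
  \qquad\text{and}\qquad
  x^+,\ \text{of which $x$ is a source}.
\]
The \emph{radius} $r$ is half the length of $x^+$. The \emph{attachment number}
$a$ is the number of vertices in $x^-\cap x^+$. Neither depends on $x$, so every
alternating cycle has $r$ sources and $r$ sinks, and two distinct alternating
cycles share $0$ or $a$ vertices.

\begin{theorem}[Poto\v{c}nik and \v{S}parl {\cite[Theorem 3]{PS}}]\label{main}
A connected tetravalent graph $\Gamma$ admits a half-arc-transitive group with
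$r=3$ and $a=2$ if and only if $\Gamma\cong\Dart(\Lambda)$ for some
$2$-arc-transitive cubic graph $\Lambda$.
\end{theorem}

\subsection*{The known proof}
The only earlier proof I know is the one in \cite{PS}. The ``if'' direction is
a direct check. The ``only if'' direction takes $\Lambda$ to be the
intersection graph of the alternating cycles, and has four ingredients:
\begin{enumerate}
\item the theorem that the common vertices of two alternating cycles are
equally spaced along them, quoted from \cite[Proposition 2.6]{M} and
\cite[Proposition 3.4]{MP};
\item a criterion for $G$ to be arc-transitive on $\Lambda$
\cite[Proposition 4]{PS};
\item a vertex-stabiliser argument, based on (1), which raises arc-transitivity
to $2$-arc-transitivity \cite[Proposition 6]{PS};
\item a map $\Dart(\Lambda)\to\Gamma$, which is well defined by (1) and is
shown to be an isomorphism by checking two cases on a labelled hexagon
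\cite[Proposition 6]{PS}.
\end{enumerate}
The later study of this intersection graph by Ramos Rivera and \v{S}parl
\cite{RS} also builds on (1).

\subsection*{What is new}
We keep the graph $\Lambda$ and work with the inverse of the map in (4), namely
$x\mapsto(x^-,x^+)$. This is the usual way to recover a digraph from its line
digraph; compare \cite{HN,MN}. The new step is to count the fibres of this map.
The count makes (1) unnecessary: we never need to know where on a hexagon the
shared vertices lie. Adjacency then has to be checked for just one edge, and
$2$-arc-transitivity is read off from the isomorphism. This removes (2), (3)
and the case analysis in (4). The ``if'' direction is essentially the check in
\cite{PS}, included for completeness.

Section~\ref{sec:proof} is the whole proof of Theorem~\ref{main}.
Section~\ref{sec:other}, which it does not use, proves the other two theorems
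of \cite{PS} without quoting structural results, and removes a restriction on
the order from one of them.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection*{Only if}
Let $G$ be half-arc-transitive on $\Gamma$ with $r=3$ and $a=2$. Let $\Lambda$
be the graph whose vertices are the alternating hexagons, two being adjacent
when they meet. It has valency $6/2=3$, and it is connected because $\Gamma$
is. The group $G$ acts on $\Lambda$, and the map
\[
   \varphi(x)=(x^-,x^+)
\]
from the vertices of $\Gamma$ to the darts of $\Lambda$ is $G$-equivariant.

\smallskip
\emph{Vertices.} By vertex-transitivity, the nonempty fibres of $\varphi$ have
a common size $m$. The three sinks of a hexagon $C$ are the vertices with
$x^-=C$, so they form a union of fibres. The two common vertices of adjacent
hexagons $C$ and $D$ form the union of the fibres over $(C,D)$ and $(D,C)$.
So $m$ divides both $3$ and $2$, and $m=1$. The fibres over $(C,D)$ and $(D,C)$
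therefore have one vertex each. Hence $\varphi$ is a bijection.

\smallskip
\emph{Edges.} An edge $x\to y$ lies on both $x^+$ and $y^-$, so $x^+=y^-$. That
is, the dart $\varphi(y)$ begins where $\varphi(x)$ ends. As $\varphi$ is
injective, $\varphi(y)$ is the reverse of $\varphi(x)$ for at most one of the
two out-neighbours $y$ of $x$. So $\varphi$ maps some edge of $\Gamma$ to an
edge of $\Dart(\Lambda)$, and by edge-transitivity it maps every edge to an
edge. Both graphs are tetravalent, so $\varphi$ is an isomorphism. In
particular $G$ is transitive on the naturally oriented edges of
$\Dart(\Lambda)$, which are the $2$-arcs of $\Lambda$.

\subsection*{If}
Let $G\le\Aut(\Lambda)$ be transitive on the $2$-arcs of a cubic graph
$\Lambda$. Then $G$ preserves the natural orientation of $\Dart(\Lambda)$ and
is transitive on its oriented edges, hence also on its vertices. So $G$ is
half-arc-transitive on $\Dart(\Lambda)$.

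Let $v$ be a vertex of $\Lambda$ with neighbours $u_1,u_2,u_3$. The edges
$(u_i,v)\to(v,u_j)$ with $i\neq j$ form $K_{3,3}$ minus a perfect matching,
which is an alternating hexagon $C_v$. Every edge lies on such a hexagon, so
$r=3$. The two hexagons through a dart $(u,v)$ are $C_u$ and $C_v$, and their
common vertices are $(u,v)$ and $(v,u)$. So $a=2$. \qed

\section{The two companion theorems}\label{sec:other}

\subsection*{Divisibility}
The next result is \cite[Theorem 2]{PS}. The case $a=2$ is due to
Maru\v{s}i\v{c} and Waller \cite{MW}, and further cases with $4\mid a$ are
treated in \cite{RS}. We use reflections and the antipodal map as in
\cite[Proposition 7]{PS}, but a parity count replaces the spacing theorem (1).

\begin{theorem}\label{div}
Let $\Gamma$ be a tetravalent graph for which $G=\Aut(\Gamma)$ is
half-arc-transitive. If $r$ is odd, or if $4\nmid a$, then $a$ divides $r$.
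\end{theorem}

\begin{proof}
The vertices of an alternating cycle are partitioned by its intersections with
the other alternating cycles, so $a\mid 2r$. Suppose that $a\nmid r$. Then $a$
has exactly one more factor of $2$ than $r$ has. Under either hypothesis, $r$
is therefore odd and $a$ is even.

For a vertex $x$, let $\bar x$ be the vertex opposite $x$ on $x^+$. The
stabiliser $G_x$ preserves $x^+$ and $x^-$, and so it fixes $\bar x$. By
edge-transitivity, some element of $G_x$ swaps the two edges leaving $x$. It
reflects $x^+$, and so pairs off the vertices of $x^-\cap x^+$ outside
$\{x,\bar x\}$. Since $x^-\cap x^+$ has even size and contains $x$, it also
contains $\bar x$. Likewise some element of $G_x$ reflects $x^-$. It fixes
$\bar x$, so $\bar x$ is opposite $x$ on $x^-$ too.

Thus $x\mapsto\bar x$ acts on every alternating cycle as the half-turn, and is
therefore an automorphism of $\Gamma$. As $r$ is odd, it exchanges the sources
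and sinks of each alternating cycle. This is impossible, because
$\Aut(\Gamma)=G$ preserves the orientation.
\end{proof}

\subsection*{Covers}
A \emph{$2$-fold covering} $p\colon\Gamma\to\Gamma'$ of connected graphs is a
two-to-one surjective homomorphism that maps the neighbourhood of each vertex
bijectively onto the neighbourhood of its image. The only nontrivial
automorphism of $\Gamma$ that induces the identity on $\Gamma'$ is the map
$\tau$ which swaps the two vertices of every fibre.

A group $H\le\Aut(\Gamma')$ \emph{lifts} if each of its elements is induced by
an automorphism of $\Gamma$. All these automorphisms then form a group
$\tilde H$. The covering is \emph{$H$-split} if $\langle\tau\rangle$ has a
complement in $\tilde H$. It is \emph{non-sectional} if no such complement
preserves a set containing exactly one vertex of each fibre.

The following is \cite[Theorem 8]{PS}, without the assumption made there that
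$\Gamma$ has more than $12$ vertices. That dart graphs cover line graphs was
observed in \cite{HW}. The last paragraph of the proof replaces the appeal in
\cite{PS} to \cite[Proposition 3.3]{FKMM}.

\begin{theorem}\label{cover}
Let $\Gamma$ be a connected non-bipartite tetravalent graph with a
half-arc-transitive group $G$ for which $r=3$ and $a=2$. Then $\Gamma$ is a
non-sectional $H$-split $2$-fold cover of the line graph $L(\Lambda)$ of a
$2$-arc-transitive cubic graph $\Lambda$, for some arc-transitive group
$H\le\Aut(L(\Lambda))$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:proof} we may take $\Gamma=\Dart(\Lambda)$, with $G$ acting
$2$-arc-transitively on $\Lambda$. Put $p(u,v)=\{u,v\}$. The four neighbours of
$(u,v)$ go to the four edges of $\Lambda$ adjacent to $\{u,v\}$. So $p$ is a
$2$-fold covering of $L(\Lambda)$, and $\tau$ is dart reversal. The arcs of
$L(\Lambda)$ correspond to the $2$-arcs of $\Lambda$, so the group $H$ induced
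by $G$ on $L(\Lambda)$ is arc-transitive. It lifts to
$\tilde H=G\langle\tau\rangle$. Since $\tau$ reverses the natural orientation,
$\tau\notin G$, and $G$ is a complement of $\langle\tau\rangle$.

Suppose that some complement $K$ preserves a set $S$ containing exactly one
vertex of each fibre. Then $\tilde H=K\langle\tau\rangle$ preserves the
partition $\{S,\tau(S)\}$ of the vertex set. Some edge joins the two parts,
since $\Gamma$ is connected. Then every edge does, since $\tilde H$ is
edge-transitive. So $\Gamma$ is bipartite, a contradiction.
\end{proof}

\end{document}
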